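\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\dtw}{DTW}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wb}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{The One-Way Communication Complexity of Dynamic Time Warping\\ up to Constant Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the randomized one-way communication needed to $\alpha$-approximate the Dynamic Time Warping (DTW) distance between strings of length $n$ over a worst-case metric of polynomial size and aspect ratio. For every $1\le\alpha\le n$, it is
\[
\Theta\Big(\min\Big\{n\log n,\ \frac{n}{\alpha}\log^2 n\Big\}\Big).
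\]
The previous bounds, due to Braverman, Charikar, Kuszmaul, Woodruff and Yang, were $O(n/\alpha\cdot\log^3n)$ and $\Omega(n/\alpha)$. Our protocol works over every finite metric. For $N$ points and aspect ratio $\Delta$ it uses $O(n/\alpha\cdot\log(nN)\log(2\Delta))$ bits, and we show that the dependence on both $N$ and $\Delta$ is necessary. The protocol does not run in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dynamic Time Warping (DTW) compares two sequences that may trace the same shape at different speeds. Each sequence may be slowed down by repeating its entries, and one pays the total distance between the entries that end up side by side. The measure comes from speech recognition \cite{SC78} and is now a standard tool for time series. Much of its theory concerns running time. Kuszmaul \cite{Kus19} gave approximation algorithms and algorithms for small distances, and conditional lower bounds for these two settings were recently proved by Wang \cite{Wan26} and by Boneh, Golan and Kociumaka \cite{BGK26}.

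This paper is about how far a sequence can be compressed if its DTW distance to an unknown second sequence must remain approximable. Alice holds a string $x$ and Bob holds a string $y$, each consisting of at most $n$ points of a metric space. Alice sends one message, and Bob must estimate $\dtw(x,y)$ within a factor $\alpha$. The related problem for two single points of a general metric was studied by Andoni and Krauthgamer \cite{AK08}.

The question for DTW was raised by Braverman, Charikar, Kuszmaul, Woodruff and Yang \cite{BCKWY19}, who answered it up to polylogarithmic factors. Their main theorem is that $O(n/\alpha\cdot\log^3n)$ bits suffice over any metric of polynomial size and aspect ratio, and that $O(n/\alpha\cdot\log\alpha\log^3n)$ bits suffice in polynomial time. They save roughly one logarithm for special metrics such as trees and the integers. They also prove a lower bound of $\Omega(n/\alpha)$ for every metric with at least three points, and of $\Omega(n/\alpha\cdot\log n)$ over generalized Hamming space when the error probability is polynomially small. We know of no later improvement to the bounds $O(n/\alpha\cdot\log^3n)$ and $\Omega(n/\alpha)$. Their protocol rests on document exchange, for which optimal efficient protocols are known over the binary alphabet \cite{Hae19}. Over a polynomial alphabet, however, exact document exchange costs $\Omega(\log n)$ bits per edit, so a better subroutine does not by itself lower the $\log^3 n$ term.

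\subsection{Our Results}

We close the gap. Over a worst-case metric of polynomial size and aspect ratio, the one-way complexity with constant error is
\[
\Theta\big(n/\alpha\cdot\log n\cdot\min\{\alpha,\log n\}\big)
\]
for the whole range $1\le\alpha\le n$ (Theorem~\ref{thm:main}). In particular, for $\alpha\le\log n$, sending all of $x$ is optimal up to a constant factor.

The upper bound (Theorem~\ref{thm:upper}) holds for every finite metric. For polynomial size and aspect ratio it is a factor $\log n$ below the general bound of \cite{BCKWY19}, and it is at least as good as their bounds for trees, integers, $\ell_p^d$ and doubling metrics.

We prove two lower bounds, one over ultrametrics (Theorem~\ref{thm:ultra}) and one over metrics built from expanders (Theorem~\ref{thm:exp}). Together they raise the constant-error lower bound by a factor of up to $\log^2n$. The first also gives the exact dependence on the aspect ratio $\Delta$ when $\alpha\le n^{1-\Omega(1)}$. At $\Delta=1$, it shows that $\Omega(n/\alpha\cdot\log n)$ bits are needed over generalized Hamming space even with constant error. At $\Delta\ge2^\alpha$, it shows that $\Omega(n\log n)$ bits are needed, so a hypothesis on the aspect ratio cannot be avoided.\footnote{A comment left in the arXiv source file of \cite{BCKWY19} mentions, without proof, an $\Omega(n)$ lower bound over exponentially spaced numbers.} Table~\ref{tab:res} collects these bounds.

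\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline\hline
Metric Space & Range of $\alpha$ & Communication Bounds & Source\\
\hline
$N,\Delta=\poly(n)$ & all & $O(n/\alpha\cdot\log^3n)$, $\Omega(n/\alpha)$ & \cite{BCKWY19}\\
$N,\Delta=\poly(n)$ & all & $\Theta(n/\alpha\cdot\log n\cdot\min\{\alpha,\log n\})$ & Thm.~\ref{thm:main}\\
$N=\poly(n)$, any $\Delta$ & $\alpha\le n^{1-\Omega(1)}$ & $\Theta(n/\alpha\cdot\log n\cdot\min\{\alpha,\log2\Delta\})$ & Thms.~\ref{thm:upper}, \ref{thm:ultra}\\
$N\ge n^2$, $\Delta\ge\log^2N$ & $\alpha\ge\log N\log\Delta$ & $\Theta(n/\alpha\cdot\log N\log\Delta)$ & Thms.~\ref{thm:upper}, \ref{thm:exp}\\
Any finite metric & all & $O(n/\alpha\cdot\log(nN)\log2\Delta)$ & Thm.~\ref{thm:upper}\\
\hline
\end{tabular}
\caption{Constant-error one-way complexity of $\alpha$-approximating DTW, $1\le\alpha\le n$, over a worst-case metric with at most $N$ points and aspect ratio at most $\Delta$.}\label{tab:res}
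\end{table}

Two questions remain open. Our protocol takes exponential time, and we do not improve the polynomial-time bound of \cite{BCKWY19}. Also, our lower bounds concern worst-case metrics, so a particular space such as the line may admit shorter messages.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:overview} states the theorems and explains the ideas. The protocol is in Section~\ref{sec:upper} and the lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Let $(\Sigma,d)$ be a finite metric space with at least two points. Its \emph{aspect ratio} is its diameter divided by its smallest nonzero distance. We write $\Sigma^{\le n}$ for the set of nonempty strings of length at most $n$, $a^w$ for $w$ copies of the letter $a$, and $[m]$ for $\{1,\dots,m\}$. Logarithms are binary, and $n$ is assumed to be sufficiently large.

\paragraph{Dynamic Time Warping Distance}
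An \emph{expansion} of $x=x_1\cdots x_p$ is a string $x_1^{w_1}\cdots x_p^{w_p}$ with all $w_i\ge1$. A \emph{correspondence} between $x$ and $y$ is a pair $(\wb x,\wb y)$ of expansions of the same length, and its \emph{edges} are the pairs $(\wb x_i,\wb y_i)$.

\begin{definition}
For a cost function $c:\Sigma^2\to\mathbb R_{\ge0}$, let $\dtw_c(x,y)$ be the minimum of $\sum_ic(\wb x_i,\wb y_i)$ over all correspondences. We write $\dtw$ for $\dtw_d$.
\end{definition}

An edge that joins the same two positions of $x$ and $y$ as its predecessor can be deleted. Hence some optimal correspondence has length at most $|x|+|y|$. If $x'$ is an expansion of $x$ with all $w_i\le w$, then
\begin{equation}\label{eq:expand}
\dtw_c(x,y)\le\dtw_c(x',y)\le w\cdot\dtw_c(x,y).
\end{equation}
The first inequality holds because expansions of $x'$ are expansions of $x$. For the second, repeat each edge of an optimal correspondence $\lfloor w\rfloor$ times.

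\paragraph{One-Way Communication Complexity}
The metric is known to both players, and they share public randomness. Alice receives $x\in\Sigma^{\le n}$, Bob receives $y\in\Sigma^{\le n}$, and Alice sends one message of a fixed length.

\begin{definition}[$\alpha$-DTW]
A protocol solves $\alpha$-DTW if, for all $x$ and $y$, Bob's output lies in $[\dtw(x,y),\,\alpha\dtw(x,y)]$ with probability at least $2/3$. We let $\mathrm{CC}(n,\alpha,N,\Delta)$ be the least message length that suffices for every metric with at most $N$ points and aspect ratio at most $\Delta$.
\end{definition}

\section{Technical Overview}\label{sec:overview}

We begin with the main result, which follows from the three theorems stated after it.

\begin{theorem}[Tight Bound]\label{thm:main}
Fix constants $a\ge2$ and $b>0$. For all $1\le\alpha\le n$,
\[
\mathrm{CC}(n,\alpha,n^a,n^b)=\Theta\Big(\min\Big\{n\log n,\ \frac n\alpha\log^2n\Big\}\Big).
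\]
\end{theorem}

\paragraph{Complexity Upper Bounds:}
Let $k=\Theta(n/\alpha)$. As in \cite{BCKWY19}, we treat each distance scale $r$ separately, under the promise $\dtw(x,y)\le kr$. The protocol of \cite{BCKWY19} rounds the letters using a random tree embedding \cite{FRT04} and then transmits the rounded string exactly. The rounded strings of the two players may differ in $k\log N$ places, and each difference costs $\log n$ bits. We spend only $O(k\log(nN))$ bits per scale, by never locating these differences.

\medskip\noindent{\it Sending a Random Outline.}
Bob does not need any particular rounding of $x$. Any string $z$ that stays within distance $O(r)$ of $x$ will do, and we call such a string an outline. Alice therefore draws $z$ from a distribution $P_x$ concentrated on outlines, while Bob forms a prediction $Q_y$ from his own input. By a sampling technique of Braverman and Rao \cite{BR14}, the cost of conveying $z$ is about $\log(P_x(z)/Q_y(z))$, even though Alice does not know $Q_y$.

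\medskip\noindent{\it Blurring the Letters.}
Suppose first that $x$ and $y$ are aligned position by position. Alice replaces each letter $a$ by a letter $c$ drawn with probability proportional to $e^{-\lambda d(a,c)}$, where $\lambda=\Theta(\log(nN)/r)$. This is the exponential mechanism of McSherry and Talwar \cite{MT07}. No letter is likely to move by more than $r$. If Bob predicts by the same rule, the likelihood ratio is at most $\exp(2\lambda\sum_id(x_i,y_i))=(nN)^{O(k)}$.

\medskip\noindent{\it Sampling by Arc Length.}
The main difficulty is the unknown warping. A string can move in many tiny steps, each of which is almost free to insert or delete, so the number of cheap alignments is not bounded by $n^{O(k)}$. We parametrize each string by its arc length, with long steps truncated. This parametrization is unchanged by expansion, and the two players' versions agree outside a set of total length $O(kr)$. Alice samples her string at random gaps of arc length between $r/2$ and $r$. Bob's sampling process can imitate hers except at $O(k)$ samples in expectation, and each exception costs $O(\log(nN))$ bits.

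\begin{theorem}[Main Upper Bound]\label{thm:upper}
For all $N\ge2$, $\Delta\ge1$ and $1\le\alpha\le n$,
\[
\mathrm{CC}(n,\alpha,N,\Delta)=O\Big(\min\Big\{n\log N,\ \frac n\alpha\log(nN)\log(2\Delta)\Big\}\Big).
\]
\end{theorem}

\paragraph{Complexity Lower Bounds:}
Both constructions hide independent information at distance scales $2,4,8,\dots$, and Bob is given the coarser scales when he queries a finer one. He makes a query by repeating a letter $\Omega(n)$ times, as in the Hamming lower bound of \cite{BCKWY19}. The task is to extract a logarithmic factor more than $k$ bits from each scale.

\medskip\noindent{\it Querying the Order.}
The string $b^wa^w$ tests whether $b$ comes before $a$ in $x$. Such tests let Bob run a binary search for the position of any letter. A block of $O(k)$ letters thus carries $k\log k$ recoverable bits, even with constant error.

\begin{theorem}[Lower Bound Over Ultrametrics]\label{thm:ultra}
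Let $\Delta\ge1$ and $1\le\alpha\le n/40$. There is an ultrametric with at most $n$ points and aspect ratio at most $\Delta$ over which $\alpha$-DTW requires
$\Omega\big(n/\alpha\cdot\log(n/\alpha)\cdot\min\{\alpha,\log(2\Delta)\}\big)$ bits.
\end{theorem}

\noindent{\it Hiding Bits in an Expander.}
When $\alpha$ is close to $n$, the factor $\log k$ disappears, and we obtain the logarithm from the metric. In an expander whose typical distance is $r$, an edge has length about $r/\log N$. Bob can therefore afford to be off by one edge in $k\log N$ of Alice's letters. A message that distinguishes distant vertices must also partly distinguish adjacent ones, so Alice pays $\Omega(1)$ bits for each of these letters. This use of a Poincar\'e inequality within an information argument follows Andoni, Jayram and P\u{a}tra\c{s}cu \cite{AJP10}.

\begin{theorem}[Lower Bound Over Expanders]\label{thm:exp}
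Let $N\ge n^2$, $\Delta\ge\log^2N$ and $\log N\log\Delta\le\alpha\le n$. Then
$\mathrm{CC}(n,\alpha,N,\Delta)=\Omega(n/\alpha\cdot\log N\log\Delta)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N=n^a$ and $\Delta=n^b$. The upper bound is Theorem~\ref{thm:upper}. The lower bound is Theorem~\ref{thm:ultra} when $\alpha\le\sqrt n$, and Theorem~\ref{thm:exp} when $\alpha>\sqrt n$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

Subsection~\ref{sub:outline} reduces estimating DTW to learning an outline of $x$. Subsection~\ref{sub:sample} defines Alice's distribution on outlines, and Subsection~\ref{sub:predict} shows that Bob can predict it. Subsection~\ref{sub:protocol} assembles the protocol. Throughout, $|\Sigma|\le N$ and $k$ is an integer with $1\le k\le n$.

\subsection{From Outlines to Estimates}\label{sub:outline}

\begin{definition}[Outline]
A string $z$ is a \emph{$\rho$-outline} of $x$ if there is a correspondence $(\wb x,\wb z)$ such that $d(\wb x_i,\wb z_i)\le\rho$ for all $i$, and $\wb x$ uses each letter of $x$ once or twice.
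\end{definition}

The next lemma adapts the treatment of long runs in \cite{BCKWY19}. We discount every edge by $\rho$, so that the error of the outline is not multiplied by $n/k$.

\begin{lemma}[Outlines Suffice]\label{lem:estimate}
Let $x,y\in\Sigma^{\le n}$, and suppose both players know $\rho\ge 0$ and a $\rho$-outline $z$ of $x$. After Alice sends $O(k\log n)$ bits, Bob can compute a number $U$ with
\[
\dtw(x,y)\le U\le\frac{2n}k\dtw(x,y)+6n\rho .
\]
\end{lemma}

\begin{proof}
Alice picks a correspondence $(\wb x,\wb z)$ as in the definition, say $\wb z=z_1^{w_1}\cdots z_m^{w_m}$. Since $\sum_jw_j\le2n$, fewer than $2k$ indices have $w_j>n/k$. She sends the pairs $(j,w_j)$ for these indices. Bob forms $z'$ by repeating these letters $w_j$ times and writing every other letter of $z$ once. With $c(a,b)=\max\{d(a,b)-\rho,0\}$, he computes
\[
U=\frac nk\dtw_c(z',y)+6n\rho .
\]

For every position $i$ and letter $b$, the triangle inequality gives
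$c(\wb z_i,b)\le d(\wb x_i,b)\le c(\wb z_i,b)+2\rho$.
The strings $\wb x$ and $\wb z$ have the same length, so a correspondence of either one with $y$ yields a correspondence of the other with $y$. Optimal ones have at most $3n$ edges. Therefore
\[
\dtw_c(\wb z,y)\le\dtw(\wb x,y)\le\dtw_c(\wb z,y)+6n\rho .
\]
Now $\wb z$ expands $z'$ with multiplicities at most $n/k$, and $\wb x$ expands $x$ with multiplicities at most $2$. By \eqref{eq:expand}, we get both $\dtw(x,y)\le\dtw(\wb x,y)\le U$ and
\[
\dtw_c(z',y)\le\dtw_c(\wb z,y)\le\dtw(\wb x,y)\le2\dtw(x,y).\qedhere
\]
\end{proof}

\subsection{Sampling an Outline}\label{sub:sample}

Fix a scale $r>0$ and put
\[
\ell(a,b)=\min\big\{2n,\ \lceil 2n\,d(a,b)/r\rceil\big\}.
\]
Rounding up and truncation both preserve the triangle inequality, so $\ell$ is a metric.

\begin{definition}[Timeline]
The \emph{timeline} of $x=x_1\cdots x_p$ is $A(x)=x_1^{\ell_1}\cdots x_p^{\ell_p}$, where $\ell_i=\ell(x_i,x_{i+1})$ for $i<p$ and $\ell_p=2n$. We call the possibly empty piece $x_i^{\ell_i}$ its $i$-th \emph{block}.
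\end{definition}

For $x\in\Sigma^{\le n}$ we have $2n\le|A(x)|\le2n^2$. Since $\ell(a,a)=0$, every expansion of $x$ has the same timeline as $x$.

\begin{lemma}[Close Strings Have Close Timelines]\label{lem:timeline}
Let $x,y\in\Sigma^{\le n}$ satisfy $\dtw(x,y)\le kr$. There is an increasing bijection $\psi$ from a set of positions of $A(x)$ to a set of positions of $A(y)$ such that
\begin{itemize}
\item at most $8nk$ positions of the two timelines together are left unmatched, and
\item $\sum_t d\big(A(x)_t,A(y)_{\psi(t)}\big)\le2nkr$, where the sum is over matched positions.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(\wb x,\wb y)$ be an optimal correspondence of length $p\le2n$. Let $\ell_i$ and $\ell_i'$ be the block lengths of $A(\wb x)=A(x)$ and $A(\wb y)=A(y)$. For each $i$, match the first $\min\{\ell_i,\ell'_i\}$ positions of the two $i$-th blocks in order. We have $\ell_p=\ell'_p$, and for $i<p$ we have $|\ell_i-\ell'_i|\le\ell(\wb x_i,\wb y_i)+\ell(\wb x_{i+1},\wb y_{i+1})$. The number of unmatched positions is thus
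\[
\sum_i|\ell_i-\ell_i'|\le2\sum_{i=1}^p\Big(\frac{2n}r d(\wb x_i,\wb y_i)+1\Big)\le4nk+4n\le8nk .
\]
Each edge of the correspondence accounts for at most $2n$ matched pairs, which gives the second claim.
\end{proof}

Let $\lambda=\ln(200nN)/r$. For $a\in\Sigma$, define a distribution on $\Sigma$ by
\[
\pi_a(c)=\frac{e^{-\lambda d(a,c)}}{\sum_{c'}e^{-\lambda d(a,c')}} .
\]
The denominator is at least $1$. Replacing $a$ by $b$ changes the numerator and the denominator by a factor of at most $e^{\lambda d(a,b)}$ each. Hence
\begin{equation}\label{eq:mech}
\Pr_{c\sim\pi_a}[d(a,c)>r]\le\frac1{200n}
\qquad\text{and}\qquad
\pi_a(c)\le e^{2\lambda d(a,b)}\,\pi_b(c).
\end{equation}

\begin{definition}[Alice's Distribution]
Let $0=t_0<t_1<t_2<\cdots$ have independent gaps, each uniform in $\{n+1,\dots,2n\}$. Let $m$ be the last index with $t_m\le|A(x)|$, and call $t_1,\dots,t_m$ the \emph{samples}. For each $j\in[m]$, independently draw $Z_j\sim\pi_{a_j}$, where $a_j=A(x)_{t_j}$. Let $P_x$ be the distribution of $Z=Z_1\cdots Z_m$.
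\end{definition}

Note that $1\le m<2n$ always holds.

\begin{lemma}[The Sample Is an Outline]\label{lem:isoutline}
A string $Z\sim P_x$ is a $2r$-outline of $x$ with probability at least $0.99$.
\end{lemma}

\begin{proof}
By \eqref{eq:mech} and a union bound, with probability at least $0.99$ we have $d(a_j,Z_j)\le r$ for all $j$. It therefore suffices to show that $a_1\cdots a_m$ is always an $r$-outline of $x$.

Let $s_i=\ell_1+\dots+\ell_i$, so that block $i$ occupies the positions in $(s_{i-1},s_i]$. A block has at most $2n$ positions, so it contains at most two samples. If block $i$ contains samples, pair $x_i$ with each of them. These edges have length zero.

Otherwise, pair $x_i$ with the first $t_j$ that exceeds $s_{i-1}$. The last block has length $2n$, so $t_j\le s_{i-1}+2n\le|A(x)|$. Thus $t_j$ is a sample, and it lies in some block $i'>i$. Then $\ell_i+\dots+\ell_{i'-1}<2n$, so none of these lengths was truncated, and
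\[
d(x_i,a_j)=d(x_i,x_{i'})\le\frac r{2n}(\ell_i+\dots+\ell_{i'-1})<r .
\]
The pairs are monotone, they cover every sample, and they use each $x_i$ once or twice. They form the required correspondence.
\end{proof}

\subsection{Predicting the Outline}\label{sub:predict}

Bob predicts $Z$ by running the same process on his own timeline, with a small chance of making an arbitrary move.

\begin{definition}[Bob's Prediction]
A pointer starts at $0$. In each round, one of three things happens.
\begin{itemize}
\item \emph{Step}, with probability $1-\frac1{4n}$. The pointer advances by a uniform element of $\{n+1,\dots,2n\}$ to a position $t$, and a letter drawn from $\pi_{A(y)_t}$ is emitted. If $t>|A(y)|$, the run is discarded.
\item \emph{Jump}, with probability $\frac1{8n}$. The pointer moves to a uniform element of $\{0,\dots,|A(y)|\}$, and a uniform letter of $\Sigma$ is emitted.
\item \emph{Stop}, with probability $\frac1{8n}$.
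\end{itemize}
Let $Q_y(z)$ be the probability that the run stops having emitted exactly $z$. Then $\sum_zQ_y(z)\le1$.
\end{definition}

\begin{lemma}[Bob Predicts Alice]\label{lem:predict}
There is a number $B=O(k\log(nN))$, depending only on $n$, $k$ and $N$, such that whenever $x,y\in\Sigma^{\le n}$ satisfy $\dtw(x,y)\le kr$,
\[
\Pr_{Z\sim P_x}\big[P_x(Z)>2^BQ_y(Z)\big]\le0.03 .
\]
\end{lemma}

\begin{proof}
Take $\psi$ from Lemma~\ref{lem:timeline}. Extend it by $\psi(0)=0$ and $\psi(|A(x)|+h)=|A(y)|+h$ for $h\ge1$, regarding all these new positions as matched. Call an index $j\ge1$ \emph{regular} if $t_{j-1}$ and $t_j$ are both matched and $n<\psi(t_j)-\psi(t_{j-1})\le2n$. For regular $j\le m$ put $b_j=A(y)_{\psi(t_j)}$. Let $J$ be the number of irregular indices in $[m]$, and let
\[
S=\sum_{\text{regular }j\le m}d(a_j,b_j).
\]

\medskip\noindent{\it Bounding $J$ and $S$.}
For every $t\ge1$,
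\begin{equation}\label{eq:density}
\Pr[t\in\{t_1,t_2,\dots\}]=\frac1n\,\E\,\big|\{j\ge0: t-2n\le t_j<t-n\}\big|\le\frac1n,
\end{equation}
because $n$ consecutive integers contain at most one $t_j$. With Lemma~\ref{lem:timeline}, this gives $\E S\le2kr$.

For a matched $t\ge1$, let $v(t)$ be the number of unmatched positions of $A(x)$ in $(t,t+2n]$ plus the number of unmatched positions of $A(y)$ in $(\psi(t),\psi(t)+2n]$. Each unmatched position is counted for at most $2n$ values of $t$, so $\sum_tv(t)\le16n^2k$.

Let $p_h$ be the $h$-th matched position after $t$. Then $\psi(p_h)$ is the $h$-th matched position after $\psi(t)$. If $n<h\le2n-v(t)$, then both $p_h-t$ and $\psi(p_h)-\psi(t)$ lie in $[h,2n]$. So, given $t_{j-1}=t$, at least $n-v(t)$ of the $n$ possible gaps make $j$ regular, and $j$ is irregular with probability at most $v(t)/n$. We count separately the index $j=1$, the indices with $t_{j-1}$ unmatched, and the rest. By \eqref{eq:density},
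\[
\E J\le1+\frac{8nk}n+\sum_{t\ge1\text{ matched}}\frac1n\cdot\frac{v(t)}n\le1+24k\le25k .
\]
Call $T=(t_1,\dots,t_m)$ \emph{good} if $J\le2500k$ and $S\le200kr$. By Markov's inequality, $T$ is good with probability at least $0.98$.

\medskip\noindent{\it Imitating a good sequence.}
Fix a good $T$ and a string $z\in\Sigma^m$. Alice's process produces the pair $(T,z)$ with probability at most
\[
\prod_{\text{regular }j\le m}\frac{\pi_{a_j}(z_j)}n .
\]
We associate with $(T,z)$ the following run of Bob's process. In round $j\le m$ it steps to $\psi(t_j)$ if $j$ is regular. Otherwise it jumps, to $\psi(t_j)$ if $t_j$ is matched and to $0$ if not. In either case it emits $z_j$. It stops in round $m+1$. This run is legal, because the pointer is at $\psi(t_{j-1})$ before each regular round $j$. Since $(1-\frac1{4n})^{2n}\ge\frac12$ and $|A(y)|+1\le3n^2$, its probability is at least
\[
\frac1{16n}\,(24n^3N)^{-J}\prod_{\text{regular }j\le m}\frac{\pi_{b_j}(z_j)}n .
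\]
By \eqref{eq:mech}, the first product is at most $e^{2\lambda S}\le(200nN)^{400k}$ times the second.

The run determines $m$, the set of regular indices, and $t_j$ for each regular $j$. It is therefore associated with at most $(2n^2)^{J}$ pairs $(T,z)$. Summing over good $T$, we obtain for every $z$
\[
\Pr[T\text{ is good and }Z=z]\le2^{B_0}Q_y(z),
\qquad\text{where }2^{B_0}=16n\,(48n^5N)^{2500k}(200nN)^{400k}.
\]
Set $B=B_0+7$, and let $\mathcal B$ be the set of $z$ with $P_x(z)>2^BQ_y(z)$. Then
\[
\Pr[Z\in\mathcal B]\le0.02+\sum_{z\in\mathcal B}2^{B_0}Q_y(z)\le0.02+2^{-7}\sum_{z\in\mathcal B}P_x(z)\le0.03 .\qedhere
\]
\end{proof}

\subsection{Upper Bound for Finite Metrics}\label{sub:protocol}

The last ingredient is a one-way form of the sampling protocol of Braverman and Rao \cite{BR14}. We include a proof, which uses exponential clocks in the manner of Li and El Gamal \cite{LE18} and Li and Anantharam \cite{LA21}.

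\begin{lemma}[Conveying a Sample]\label{lem:convey}
Let $\mathcal Z$ be a finite set, $B\ge0$ and $\delta\in(0,1)$. Suppose Alice has a distribution $P$ on $\mathcal Z$, and Bob has $Q:\mathcal Z\to\mathbb R_{\ge0}$ with $\sum_zQ(z)\le1$. There is a one-way protocol using $\lceil B+\log(5/\delta)\rceil$ bits in which Alice obtains $Z\sim P$, Bob outputs an element of $\mathcal Z$ or ``Fail'', and
\begin{itemize}
\item Bob outputs an element other than $Z$ with probability at most $\delta$;
\item Bob outputs $Z$ with probability at least $0.99-\delta-\Pr[P(Z)>2^BQ(Z)]$.
\end{itemize}
\end{lemma}

\begin{proof}
The public randomness consists of independent rate-one exponential variables $(\xi_z)_{z\in\mathcal Z}$ and an independent uniformly random hash function with $\lceil B+\log(5/\delta)\rceil$ output bits. Alice lets $Z$ minimize $\xi_z/P(z)$ over the support of $P$, and sends the hash of $Z$. The variable $\xi_z/P(z)$ is exponential with rate $P(z)$. Hence $Z\sim P$, and the minimum is exponential with rate one.

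Bob forms the list $\Lambda=\{z:\xi_z\le5\cdot2^BQ(z)\}$. If exactly one member has the received hash he outputs it, and otherwise he fails. Since $\E|\Lambda|\le5\cdot2^B$, a member other than $Z$ has this hash with probability at most $\delta$. Finally, $Z\in\Lambda$ whenever $P(Z)\le2^BQ(Z)$ and $\xi_Z/P(Z)\le5$. The latter condition fails with probability $e^{-5}<0.01$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Alice can always send $x$ in $O(n\log N)$ bits. This proves the theorem if $\alpha<26$ or $\alpha<\log(2\Delta)$, so assume that neither holds. Rescale so that nonzero distances lie in $[1,\Delta]$, and let $k=\lceil26n/\alpha\rceil\le n$.

\medskip\noindent{\it The protocol.}
The players use the scales $r=2^i$ for $-2\le i\le\lceil\log\Delta\rceil$. There are at most $\log\Delta+4\le2n$ of them. Put $\rho_r=2r$ for $r\ge1/2$, and $\rho_{1/4}=0$. Distances below $1$ are zero, so at every scale a $2r$-outline is a $\rho_r$-outline.

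At each scale the players apply Lemma~\ref{lem:convey} to $P_x$ and $Q_y$, with $\mathcal Z=\Sigma^{\le2n}$, $\delta=1/(100n)$, and $B$ from Lemma~\ref{lem:predict}. If Alice's sample is a $\rho_r$-outline of $x$, she appends the message of Lemma~\ref{lem:estimate}. Otherwise she marks the scale as void. At each scale that is not void and at which he does not fail, Bob computes the estimate $U_r$ of Lemma~\ref{lem:estimate}. He returns the smallest of these estimates and $2n\Delta$. The total communication is $O(k\log(nN)\log(2\Delta))$.

\medskip\noindent{\it Correctness.}
Let $D=\dtw(x,y)$, so that $D\le2n\Delta$. With probability at least $0.98$, Bob decodes a wrong string at no scale, and then his answer is at least $D$.

If $D>k\Delta$, his answer is at most $2n\Delta\le(2n/k)D\le\alpha D$. Otherwise, let $r$ be the smallest scale with $D\le kr$. By Lemmas~\ref{lem:isoutline}, \ref{lem:predict} and~\ref{lem:convey}, with probability at least $0.94$ this scale is not void and Bob recovers Alice's sample. Either $\rho_r=0$, or $D>kr/2$ by minimality. In both cases $\rho_r\le4D/k$, so
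\[
U_r\le\frac{2n}kD+6n\rho_r\le\frac{26n}kD\le\alpha D .
\]
The protocol therefore succeeds with probability at least $0.9$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Subsection~\ref{sub:ultra} proves Theorem~\ref{thm:ultra} by a reduction from augmented indexing. Subsection~\ref{sub:exp} proves Theorem~\ref{thm:exp} by a direct information argument.

\subsection{Lower Bound Over Ultrametrics}\label{sub:ultra}

In \emph{augmented indexing}, Alice has $u\in\{0,1\}^t$. Bob has an index $i$ together with $u_1,\dots,u_{i-1}$, and must output $u_i$ with probability at least $2/3$. This requires $\Omega(t)$ bits of one-way communication \cite{MNSW98}. Indeed, for uniform $u$, Fano's inequality shows that the message carries $\Omega(1)$ bits about each $u_i$ given the earlier bits and the public randomness, and the chain rule adds these up.

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
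Let $k\ge2$ be the largest power of two not exceeding $n/(20\alpha)$. Put
\[
L=\lfloor\min\{\alpha,\log(2\Delta)\}\rfloor
\qquad\text{and}\qquad
w=\lfloor n/4\rfloor .
\]
Then $2kL\le n/10$ and $4k\alpha\le n/5\le w$.

\paragraph{The Metric} Each level $s\in[L]$ has $k$ \emph{items} $a_{s,1},\dots,a_{s,k}$ and $k$ \emph{markers} $b_{s,0},\dots,b_{s,k-1}$. Distinct letters at levels $s$ and $s'$ are at distance $2^{\max\{s,s'\}}$. This is an ultrametric on $2kL\le n$ points, with aspect ratio $2^{L-1}\le\Delta$.

\paragraph{The Reduction} We solve augmented indexing on $t=Lk\log k$ bits. Alice reads her bits as numbers $p_{s,i}\in\{0,\dots,k-1\}$, in order of decreasing $s$ and then increasing $i$, with each number written most significant bit first. Her block $X_s$ lists the markers of level $s$ in order, and after each marker $b_{s,g}$ it lists the items $a_{s,i}$ with $p_{s,i}=g$. Thus $b_{s,g}$ precedes $a_{s,i}$ exactly when $p_{s,i}\ge g$. Her string is $x=X_LX_{L-1}\cdots X_1$.

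Suppose Bob wants a bit of $p_{s,i}$. He knows $X_L,\dots,X_{s+1}$ and the higher bits of $p_{s,i}$. Let $g$ be the number written with these higher bits, then a one, then zeros. His bit equals one exactly when $p_{s,i}\ge g$. Writing $a=a_{s,i}$ and $b=b_{s,g}$, he forms
\[
y=X_L\cdots X_{s+1}\ \ b^w\,a^w\ \ b_{s-1,0}\,b_{s-2,0}\cdots b_{1,0},
\]
which has length at most $2kL+2w\le n$.

\paragraph{Case 1:} $p_{s,i}\ge g$. Write $X_s=F\,b\,G\,a\,H$. Align its expansion $F\,b^w\,G\,a^w\,H$ with $b^{|F|+w+|G|}a^{w+|H|}$, at cost less than $2k\cdot2^s$. Align the higher blocks with their copies at no cost. Align each lower block $X_{s'}$ with $b_{s',0}$, at cost less than $2k\cdot2^{s'}$. In total $\dtw(x,y)<4k2^s$, so a valid estimate is less than $4k\alpha2^s\le w2^s$.

\paragraph{Case 2:} $p_{s,i}<g$. The letters $a$ and $b$ each occur once in $x$, with $a$ first, while in $y$ every $b$ precedes every $a$. No correspondence can therefore contain both an edge $(a,a)$ and an edge $(b,b)$. So all $w$ copies of one of these letters are joined only to other letters, and each such edge costs at least $2^s$. A valid estimate is at least $w2^s$.

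\medskip
Bob learns his bit by comparing the estimate with $w2^s$. The message thus has length $\Omega(Lk\log k)$. Since $k\ge\max\{2,n/(40\alpha)\}$, we have $k\log k=\Omega(n/\alpha\cdot\log(n/\alpha))$, and the theorem follows.
\end{proof}

For $\Delta=1$ there is a single level, and the metric is generalized Hamming space. In that case the factor $\log(n/\alpha)$ cannot be replaced by $\log n$ for all $\alpha$. At $\alpha=n$ it suffices to test whether the strings agree after their runs are collapsed, which takes $O(1)$ bits.

\subsection{Lower Bound Over Expanders}\label{sub:exp}

We use two standard tools. The first is the Margulis--Gabber--Galil family of expanders \cite[Section~8]{HLW06}. There is a constant $\gamma>0$ such that, for every perfect square $q>1$, some $8$-regular multigraph $G$ on $q$ vertices has normalized second eigenvalue at most $1-\gamma$. Consequently, for every map $f$ from the vertices to a Hilbert space,
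\begin{equation}\label{eq:poincare}
\E\|f(U)-f(V)\|^2\ge\gamma\,\E\|f(U')-f(V')\|^2,
\end{equation}
where $(U,V)$ is a uniform directed edge and $U',V'$ are independent uniform vertices.

The second is the squared Hellinger distance $h^2(\mu,\nu)=\frac12\|\sqrt\mu-\sqrt\nu\|_2^2$ between probability distributions. The total variation distance is at most $\sqrt2\,h(\mu,\nu)$. Moreover, if $\beta$ is a uniform bit and $Y$ has law $\mu_\beta$ given $\beta$, then
\begin{equation}\label{eq:hell}
I(Y;\beta)\ge h^2(\mu_0,\mu_1).
\end{equation}
Both facts can be found in \cite{BJKS04}.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $q$ be the largest perfect square not exceeding $\sqrt N$, and let $G$ be the expander on $q$ vertices, with graph distance $d_G$. Put
\[
D=\lfloor\log_8q\rfloor,\qquad L=\Big\lceil\frac{\log\Delta}2\Big\rceil,\qquad m=\Big\lfloor\frac{nD}{6\alpha}\Big\rfloor,\qquad w=\lfloor n/2\rfloor .
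\]
For large $n$ we have $6\le D\le\log N$ and $D=\Theta(\log N)$, so $m\ge1$ and $mL=\Omega(n/\alpha\cdot\log N\log\Delta)$. The hypothesis $\alpha\ge\log N\log\Delta$ gives $mL\le n/2$. Also $2m\alpha\le nD/3\le wD$. At most $8^D/7\le q/7$ vertices are at distance less than $D$ from a given vertex. Hence two independent uniform vertices are at distance at least $D$ with probability at least $6/7$.

\paragraph{The Metric} The letters are the triples $(s,i,v)$ with $s\in[L]$, $i\in[m]$ and $v$ a vertex of $G$. Define
\[
d\big((s,i,v),(s',i',v')\big)=
\begin{cases}
2^s\min\{d_G(v,v'),D\}&\text{if }(s,i)=(s',i'),\\
2^{\max\{s,s'\}}D&\text{otherwise.}
\end{cases}
\]
The distances between different copies of $G$ form an ultrametric, and each is at least the diameter of both copies involved. So $d$ is a metric. It has $mLq\le n\sqrt N\le N$ points and aspect ratio at most $2^{L-1}D\le\sqrt\Delta\,\log N\le\Delta$.

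\paragraph{The Input Distribution} Independently for each pair $(s,i)$, draw a uniform directed edge $(U_{s,i},V_{s,i})$ and a uniform bit $\beta_{s,i}$. Let $X_{s,i}$ be $U_{s,i}$ if $\beta_{s,i}=0$, and $V_{s,i}$ otherwise. Alice's string $x$ lists the $mL$ letters $(s,i,X_{s,i})$ in lexicographic order of $(s,i)$.

Fix a protocol for $\alpha$-DTW, with public randomness $R$ and message $M$. Let $\mathcal E$ be the list of all the edges, and let $\beta_{>s}$ be the bits at levels above $s$. Apply the chain rule over decreasing levels, and use the independence of the bits within each level. This gives
\begin{equation}\label{eq:chain}
|M|\ge I(M;\beta\mid R,\mathcal E)\ge\sum_{s,i}I(M;\beta_{s,i}\mid R,\mathcal E,\beta_{>s}).
\end{equation}
It remains to show that every term is $\Omega(1)$.

Fix $(s,i)$. Let $W$ consist of $R$, $\beta_{>s}$ and all the edges other than the one at $(s,i)$. Let $\mu_v$ be the law of $(W,M)$ given $X_{s,i}=v$. The variable $W$ is independent of $(U_{s,i},V_{s,i},\beta_{s,i})$, and $(W,M)$ depends on this triple only through $X_{s,i}$. By \eqref{eq:hell}, and by \eqref{eq:poincare} applied to $f(v)=\sqrt{\mu_v}$, the term for $(s,i)$ equals
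\begin{equation}\label{eq:term}
I(W,M;\beta_{s,i}\mid U_{s,i},V_{s,i})\ \ge\ \E\,h^2(\mu_U,\mu_V)\ \ge\ \gamma\,\E\,h^2(\mu_{U'},\mu_{V'}).
\end{equation}

\paragraph{Distinguishing Distant Vertices} Let $d_G(u,v)\ge D$. From $W$ and $u$, Bob builds a string $y$ by going through the pairs $(s',i')$ in Alice's order:
\begin{itemize}
\item if $s'>s$, he writes $(s',i',X_{s',i'})$, which $W$ determines;
\item if $(s',i')=(s,i)$, he writes $w$ copies of $(s,i,u)$;
\item otherwise, he writes $(s',i',U_{s',i'})$.
\end{itemize}
Its length is less than $mL+w\le n$.

Suppose $X_{s,i}=u$, and align letters with the same pair $(s',i')$. The pair $(s,i)$ and the levels above $s$ cost nothing. Every other letter is off by at most one edge of $G$. Hence $\dtw(x,y)\le m\sum_{s'\le s}2^{s'}<2m2^s$, and a valid estimate is less than $2m\alpha2^s\le wD2^s$.

Suppose instead that $X_{s,i}=v$. Then $(s,i,u)$ is at distance at least $2^sD$ from every letter of $x$, so a valid estimate is at least $wD2^s$.

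Bob's estimate is a function of $(W,M)$. It is below $wD2^s$ with probability at least $2/3$ under $\mu_u$, and at most $1/3$ under $\mu_v$. These two laws are thus at total variation distance at least $1/3$, so $h^2(\mu_u,\mu_v)\ge1/18$. The right side of \eqref{eq:term} is therefore at least $\gamma\cdot\frac67\cdot\frac1{18}=\gamma/21$. By \eqref{eq:chain},
\[
|M|\ge\frac{\gamma\,mL}{21}=\Omega\Big(\frac n\alpha\log N\log\Delta\Big).\qedhere
\]
\end{proof}

\end{document}
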